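# Arrival times and convergence to critical waves for KPP equations with random, nonlocal or discrete dispersal in asymptotically homogeneous media

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kong and Shen proved that a compactly supported inhomogeneity does not change the spreading speeds of KPP equations with random, nonlocal or discrete dispersal. This locates the front up to $o(t)$. For compactly supported data we locate it up to $o(1)$, for all three dispersals, in every dimension and uniformly in all directions. The solution converges to the critical travelling waves with a continuous limiting phase. The inhomogeneity may change sign, need not be radial, and may decay as slowly as $|x|^{-1/2-\delta}$. Up to the limiting phase, its effect on the front is given by its integrals along rays. The exponent $1/2$ is sharp. For front-like data we locate the front up to $O(1)$.

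## 1. Results

### 1.1 Setting

We study
$$u_t=Lu+uf(x,u),\qquad x\in\Omega,\qquad u(0,\cdot)=u_0\ge0, \tag{1.1}$$
where
$$L\varphi(x)=\alpha\Delta\varphi(x)+\int\big(\varphi(x-y)-\varphi(x)\big)J(dy)$$
is one of the following.

* **(D1)** $\Omega=\mathbb R^N$, $\alpha=1$, $J=0$.
* **(D2)** $\Omega=\mathbb R^N$, $\alpha=0$, and $J\ge0$ has a bounded, compactly supported density that is bounded below by a positive constant near $0$.
* **(D3)** $\Omega=\mathbb Z^N$, $\alpha=0$, and $J\ge0$ is finitely supported in $\mathbb Z^N$ and charges every $\pm e_i$.

No symmetry of $J$ is assumed. On $\mathbb Z^N$, $dx$ denotes counting measure. Put $\langle x\rangle=(1+|x|^2)^{1/2}$. We assume:

* **(A1)** $f$ is bounded and Lipschitz on $\Omega\times[0,M]$ for each $M$. Also $f(x,u)\le f(x,0)$, and $f(x,u)\le0$ for $u\ge M_0$.
* **(A2)** $f(x,u)\to f_\infty(u)$ as $|x|\to\infty$, where $f_\infty>0$ on $[0,1)$ and $f_\infty<0$ on $(1,\infty)$. The function $uf_\infty(u)$ is nonincreasing on some interval $[1-\varepsilon_0,1]$.
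* **(A3)** With $r=f_\infty(0)$, there are $\delta\in(0,\frac12)$ and $a\in C^1(\mathbb R^N)$ such that
$$|f(x,0)-r-a(x)|\le C\langle x\rangle^{-1-\delta},\qquad |a(x)|+\langle x\rangle|\nabla a(x)|\le C\langle x\rangle^{-1/2-\delta}.$$
* **(A4)** $H_0:=\min H>0$, where $H(p)=\alpha|p|^2+\int(e^{p\cdot y}-1)J(dy)+r$.

To describe $u$ on bounded sets we also use:

* **(A5)** Either $f(x,\cdot)$ is nonincreasing for every $x$, or $f=f_\infty$.

After rescaling $u$, the hypotheses (H1)–(H2) of Kong and Shen [KS1] imply (A1)–(A3) and (A5), with $a=0$.

Condition (A4) says that all the speeds
$$c^*(\xi)=\inf_{\mu>0}H(\mu\xi)/\mu,\qquad |\xi|=1,$$
are positive. It is automatic when $J$ is symmetric. It is not listed in [KS1], but some such condition is needed for Theorem 2.1(3) there as well: if $f=f_\infty$ and $H(p)<0$, then compactly supported data give $u\le Ce^{-p\cdot x+H(p)t}\to0$ locally.

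The function $H$ is smooth and superlinear, with $D^2H>0$. Let $I$ be its Legendre transform. The Wulff shape
$$\mathcal W=\{I\le0\}=\{v:\ v\cdot\xi\le c^*(\xi)\text{ for all }|\xi|=1\}$$
contains $0$ in its interior, since $I(0)=-H_0$. Let $\Gamma=\partial\mathcal W$, and define
$$\rho(x)=\inf\{t>0:x\in t\mathcal W\},\qquad \hat x=x/\rho(x)\in\Gamma .$$
For $v\in\Gamma$ put
$$p_v=\nabla I(v),\qquad h_v=H(p_v)=p_v\cdot v\ge H_0 .$$
Then $\nabla H(p_v)=v$, $\nabla\rho(x)=p_{\hat x}/h_{\hat x}$, $p_v\cdot x\le h_v\rho(x)$, and $h_v/|p_v|=c^*(p_v/|p_v|)$. Finally, set
$$T(x)=\rho(x)+\frac1{h_{\hat x}}\left(\frac{N+2}2\log\rho(x)-\int_0^{\rho(x)}a(s\hat x)\,ds\right). \tag{1.2}$$

### 1.2 Statements

**Theorem 1.** Assume (A1)–(A4).

**(a)** For each $v\in\Gamma$ there is a unique continuous $U_v:\mathbb R\to(0,1)$ such that $U_v(p_v\cdot x-h_vt)$ solves $u_t=Lu+uf_\infty(u)$, $U_v(-\infty)=1$, and $U_v(z)\sim ze^{-z}$ as $z\to+\infty$. It is strictly decreasing in $z$ and jointly continuous in $(v,z)$.

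**(b)** Let $u_0\not\equiv0$ be continuous and compactly supported. There is a continuous $\omega:\Gamma\to\mathbb R$ such that
$$\lim_{|x|\to\infty}\ \sup_{t\ge0}\ \Big|u(t,x)-U_{\hat x}\Big(h_{\hat x}\big(T(x)+\omega(\hat x)-t\big)\Big)\Big|=0. \tag{1.3}$$

**(c)** If (A5) also holds, then (1.1) has a unique bounded nonnegative stationary solution $u^*$ tending to $1$ at infinity, and the solution in (b) satisfies
$$\lim_{t\to\infty}\ \sup_{x\ne0}\ \Big|u(t,x)-u^*(x)\,U_{\hat x}\Big(h_{\hat x}\big(T(x)+\omega(\hat x)-t\big)\Big)\Big|=0.$$

Part (a) describes the classical critical waves and is a by-product of the proof. By (b), for a fixed level $l\in(0,1)$, every time $t$ with $u(t,x)=l$ satisfies
$$t=T(x)+\omega(\hat x)-U_{\hat x}^{-1}(l)/h_{\hat x}+o(1)\qquad(|x|\to\infty).$$

Three special cases illustrate (1.2).

* A localized inhomogeneity, however strong, can change only $\omega$.
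* If $a=b(\hat x)/\rho(x)$ for large $|x|$, the coefficient $\frac{N+2}2$ becomes $\frac{N+2}2-b(\hat x)$.
* If $a=b(\hat x)\rho(x)^{-\lambda}$ for large $|x|$, with $\frac12<\lambda<1$, the front is advanced or delayed by an amount of order $|x|^{1-\lambda}$.

The next result sharpens the main theorem of [KS1] (Theorem 2.2 there), for the same class of initial data.

**Theorem 2.** Assume (A1)–(A5) with $a=0$. Let $|\xi|=1$, let $\mu^*>0$ minimize $H(\mu\xi)/\mu$, and put
$$S(t)=c^*(\xi)t-\frac3{2\mu^*}\log t .$$
Let $u_0$ be bounded and uniformly continuous, with $\liminf_{x\cdot\xi\to-\infty}u_0>0$ and $u_0=0$ for large $x\cdot\xi$. For every $\varepsilon>0$ there is $A$ such that, for all large $t$,
$$u(t,x)\le\varepsilon\ \text{ if }x\cdot\xi\ge S(t)+A,\qquad |u(t,x)-u^*(x)|\le\varepsilon\ \text{ if }x\cdot\xi\le S(t)-A .$$

For such data a limiting phase need not exist, even for the homogeneous equation with the Laplacian [RR].

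**Proposition 3 (sharpness).** Theorem 1(b) fails for $\delta=0$. Let $N=1$, $L=\partial_x^2$ and $f=1+a(x)-u$, with $a=3\langle x\rangle^{-1/2}$. For every compactly supported $u_0$ and every $\lambda<15/16$,
$$u\big(T(x)+\lambda\log x,\,x\big)\to0\qquad\text{as }x\to+\infty .$$

### 1.3 Previous results and what is new

**Speeds.** The results of [KS1] were extended to periodic backgrounds in [KS2]. For the Laplacian, Berestycki and Nadin [BN] treat very general media. These results have precision $o(t)$.

**The Laplacian.** The logarithmic delay is due to Bramson [B] for $N=1$ and to Gärtner [Ga] for $N\ge2$. Roquejoffre, Rossi and Roussier-Michon [RRR] obtained a Lipschitz limiting phase for $u_t=\Delta u+u-u^2$. Ducrot [D] located the front up to $O(1)$ in a class of asymptotically homogeneous media, and showed that slow convergence of the medium can produce an additional logarithmic delay. Shabani [S] obtained $O(1)$ precision in periodic media.

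**Nonlocal dispersal.** The homogeneous one-dimensional problem is treated by Graham [Gr] and Roquejoffre [R]. According to [HW], Roquejoffre and Zhang have proved the logarithmic correction in higher dimensions for smooth, symmetric, compactly supported kernels. I know that work only through [HW], and claim no priority for the homogeneous equation with such kernels. Blanchet and Zhang [BZ] proved $O(1)$ asymptotics for first passage times of non-lattice branching random walks.

**Lattices.** Besse, Faye, Roquejoffre and Zhang [BFRZ] proved the logarithmic correction on $\mathbb Z$, with a bounded phase. On $\mathbb Z^N$, Hu [H] proved an upper bound in every direction. His matching lower bound and convergence to the wave concern the coordinate axes only, and the phase is shown to be bounded but not to converge. Hu and Wang [HW] obtained analogous results for some periodic media.

To my knowledge, the following are new.

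1. On $\mathbb Z^N$, the sharp front position in **all directions** and the **convergence of the phase**, even for the homogeneous equation. Both are left open in [H], whose hypotheses are covered by ours.
2. Precision $o(1)$ in **inhomogeneous** media, for all three dispersals and all dimensions.
3. Formula (1.2) for non-radial, sign-changing, **non-integrable** perturbations, down to the sharp decay exponent $1/2$.

Periodic backgrounds and kernels with unbounded support are not treated here.

**Method.** We use a single phase function $Z$, built from $tI(x/t)$. Explicit functions of $(t,Z)$ then give barriers in all directions at once (Section 3). A nearly conserved moment identifies the limiting amplitude (Sections 4 and 5). Half-relaxed limits replace the compactness that nonlocal equations lack (Section 6).

Several ideas are borrowed. The Dirichlet problem ahead of the front and the diffusive-scale correctors come from [HNRR, NRR]. The moment is an analogue of the Lalley–Sellke derivative martingale. Tilting along supporting hyperplanes is used in [S, H]. Half-relaxed limits are due to Barles and Perthame, and the sliding method to Berestycki and Nirenberg.

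## 2. Preliminaries

Until Section 7, $u_0$ is as in Theorem 1(b). The constants $c,C>0$ may change from line to line and never depend on the direction. Fix $M\ge\max(1,M_0,\sup u_0)$, so that $0\le u\le M$. Fix $R_0$ with $\operatorname{supp}J\subset\{|y|\le R_0\}$. Put
$$\nu=\delta/2,\qquad\gamma=\tfrac12-\nu .$$

**Smoothing $a$.** Replace $a(x)$ by $\int a(x+\langle x\rangle^{1/2}y)\chi_0(y)\,dy$, where $\chi_0$ is a standard mollifier on $\mathbb R^N$. This changes $a$ by $O(\langle x\rangle^{-1-\delta})$ and preserves (A3). A further derivative of $\nabla a$ now costs a factor $C\langle x\rangle^{-1/2}$, so $|D^2a|\le C\langle x\rangle^{-2-\delta}$. The function $T$ changes by a continuous function of $\hat x$ plus $o(1)$, so we may work with the smoothed $a$.

The function $\bar a(x)=\int_0^1a(sx)\,ds$ then satisfies
$$\bar a+x\cdot\nabla\bar a=a,\qquad |\bar a|+\langle x\rangle|\nabla\bar a|\le C\langle x\rangle^{-1/2-\delta},\qquad |D^2\bar a|\le C\langle x\rangle^{-2-\delta}. \tag{2.1}$$
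The integral in (1.2) equals $\rho(x)\bar a(x)$.

**Maximum principle.** Let $D\subset(t_1,t_2]\times\Omega$ be relatively open. Its *collar* consists of the points $(t,x-y)\notin D$ with $(t,x)\in\overline D$ and $|y|\le R_0$. The collar includes the parabolic boundary.

We use the standard maximum principle for parabolic operators with bounded coefficients and nonnegative jump kernels, in the following form. Suppose $\varphi$ is continuous and bounded above, $\varphi\le0$ on the collar, and $\varphi$ is a subsolution at those points of $D$ where $\varphi>0$. Then $\varphi\le0$ in $D$.

**Tilting.** Define
$$L_p\varphi=\alpha\Delta\varphi-2\alpha p\cdot\nabla\varphi+\int\big(\varphi(x-y)-\varphi(x)\big)e^{p\cdot y}J(dy).$$
Then
$$(L+r)(e^{-p\cdot x}\varphi)=e^{-p\cdot x}(L_p+H(p))\varphi. \tag{2.2}$$
We have $e^{sL_p}\varphi(x)=\mathbb E\varphi(x-X^p_s)$, where $X^p$ is a Lévy process with mean $s\nabla H(p)$ and covariance $sD^2H(p)$. Write $X=X^0$. Since $u(t)\ge e^{-Ct}e^{tL}u_0$, we have $u>0$ for $t>0$.

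**Lemma 4.** For $p$ in a bounded set,
$$u(t,x)\le C\exp\big(-p\cdot x+H(p)t+Ct^{1/2-\delta}\big).$$

*Proof.* Let
$$\bar u=M'\exp\Big(-p\cdot x+H(p)t+C_1\int_0^t(1+s)^{-1/2-\delta}ds\Big),$$
with $M'\ge M$ so large that $\bar u(0,\cdot)\ge u_0$. Where $u>\bar u$ we have $p\cdot x>H_0t$, hence $|x|\ge ct$. At such points $f(x,u)\le r+C_1(1+t)^{-1/2-\delta}$, provided $C_1$ is large. The maximum principle applied to $u-\bar u$ gives $u\le\bar u$. ∎

## 3. The phase and two-sided bounds

The gradient of $I$ vanishes only at $\nabla H(0)$, where $I=-r<0$. Fix $\theta\in(0,1)$ with $\rho(\nabla H(0))<\theta$. For a large $t_*$, define
$$\mathcal C=\{(t,x):t\ge t_*,\ \theta t\le\rho(x)\le3t\},$$
$$Z(t,x)=tI(x/t)+\frac{N+2}2\log t-t\bar a(x),\qquad w=e^Zu .$$
In this section $p=\nabla I(x/t)$. On $\mathcal C$ we have $c\le|p|\le C$, and
$$Z_t=-H(p)+\frac{N+2}{2t}-\bar a\le-c,\qquad\nabla Z=p-t\nabla\bar a=p+O(t^{-1/2-\delta}). \tag{3.1}$$

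Write $\zeta=Z(t,x-y)-Z(t,x)$. Fix $R\ge1$, independent of $t_*$, such that $|\zeta|\le R$ on $\mathcal C$ for $|y|\le R_0$. Define
$$\mathcal P\varphi=\varphi_t-\alpha\Delta\varphi+2\alpha\nabla Z\cdot\nabla\varphi-\int e^{-\zeta}\big(\varphi(x-y)-\varphi(x)\big)J(dy),$$
$$\mathcal N\varphi=e^Z\big(\partial_t-L-f(x,0)\big)(e^{-Z}\varphi).$$
By (A1),
$$-Ce^{-Z}w^2\le\mathcal Nw\le0. \tag{3.2}$$

**Lemma 5.** On $\mathcal C$,
$$\mathcal N\varphi=\mathcal P\varphi-\big(t^{-1}+O(t^{-1-\delta})\big)\varphi,\qquad \mathcal PZ=Z/t+O(t^{-1/2-\delta}). \tag{3.3}$$
For smooth $G(t,z)$,
$$\mathcal P[G(t,Z)]=G_t+G_z\,\mathcal PZ-\sigma\,G_{zz}(t,z'), \tag{3.4}$$
where $|z'-Z|\le R$ and $0<\sigma_0\le\sigma(t,x)\le C$.

*Proof.* Direct computation gives $\mathcal N=\mathcal P+\mathcal N1$, where
$$\mathcal N1=-Z_t-\alpha(|\nabla Z|^2-\Delta Z)-\int(e^{-\zeta}-1)J(dy)-f(x,0).$$
By (2.1) and Taylor's formula, $D^2Z=t^{-1}D^2I(x/t)+O(t^{-1-\delta})$ and
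$$e^{-\zeta}=e^{p\cdot y}\Big(1-t\,y\cdot\nabla\bar a-\frac{y\cdot D^2I(x/t)\,y}{2t}+O(t^{-1-\delta})\Big).$$
Since $\nabla H(p)=x/t$ and $D^2H(p)D^2I(x/t)=\mathrm{Id}$, it follows that
$$\alpha(|\nabla Z|^2-\Delta Z)+\int(e^{-\zeta}-1)J(dy)+r=H(p)-x\cdot\nabla\bar a-\frac N{2t}+O(t^{-1-\delta}).$$
Together with (3.1), (2.1) and (A3), this gives $\mathcal N1=-1/t+O(t^{-1-\delta})$.

The same expansions give
$$\mathcal PZ=-H(p)+p\cdot\nabla H(p)+O(t^{-1/2-\delta})=I(x/t)+O(t^{-1/2-\delta}),$$
which proves (3.3).

The chain rule gives (3.4), with the subtracted term equal to
$$\alpha|\nabla Z|^2G_{zz}+\int e^{-\zeta}\big(G(t,Z+\zeta)-G(t,Z)-\zeta G_z(t,Z)\big)J(dy).$$
By Taylor's formula and the intermediate value theorem, this equals $\sigma G_{zz}(t,z')$, where
$$\sigma=\alpha|\nabla Z|^2+\tfrac12\int e^{-\zeta}\zeta^2J(dy)=\tfrac12p\cdot D^2H(p)p+o(1).\qquad∎$$

**Proposition 6.** If $t_*$ is large, then on $\mathcal S=\mathcal C\cap\{Z\ge0\}$,
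$$c\big(Z-Ce^{Z/\sqrt t}\big)\le w\le C\big(Z+e^{Z/\sqrt t}\big). \tag{3.5}$$

*Proof.* By Lemma 5, at $z=Z$,
$$\mathcal NG=G_t+\frac{zG_z-G}t-\sigma G_{zz}(t,z')+O\big(t^{-1/2-\delta}|G_z|+t^{-1-\delta}|G|\big). \tag{3.6}$$
Put $\eta=z/\sqrt t$ and
$$G_0=z,\qquad G_1=t^\gamma(1-e^{-\eta})-\tfrac2\nu t^{-\nu}z,\qquad G_2=e^\eta,\qquad G_3=e^{-z/2}.$$
Let $z\ge0$ and let $t$ be large. For the first summand of $G_1$, the three explicit terms of (3.6) add up to at least
$$t^{\gamma-1}\Big[(\gamma-1)(1-e^{-\eta})+\tfrac12\eta e^{-\eta}+\tfrac{\sigma_0}2e^{-\eta}\Big]\ge t^{\gamma-1}\Big[\tfrac{\sigma_0}2e^{-\eta}-\eta\Big].$$
For the second summand they add up to $2t^{\gamma-1}\eta$. Applying (3.6) also to $G_0,G_2,G_3$, we obtain
$$|\mathcal NG_0|\le Ct^{-1/2-\delta}(1+\eta),\qquad \mathcal NG_1\ge ct^{-1/2-\nu}(1+\eta),$$
$$\mathcal NG_2\ge t^{-1}(\eta/2-C)e^\eta\ge-C/t,\qquad \mathcal NG_3\le-ce^{-z/2}.$$
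Also $|G_1|\le z/2$. Define
$$G^+=G_0+G_1+G_2,\qquad G^-=G_0-G_1-(2R+1)G_2+G_3 .$$
Since $\nu<\delta<\frac12$, for large $t_*$ we have on $\mathcal S$
$$\mathcal NG^+\ge0,\qquad G^+\ge e^\eta,\qquad \mathcal NG^-\le-ce^{-Z/2},\qquad G^-\le2Z .$$

Let $D=\mathcal C\cap\{t>t_*,\ Z>R,\ \rho(x)<2t\}$. In $\mathcal C$ we have $Z<0$ where $\rho(x)\le\frac{1+\theta}2t$. Hence the collar of $D$ lies in $\mathcal S\setminus D$. This set has three parts.

* Where $0\le Z\le R$, we have $w\le Me^R$ and $G^-\le0$.
* Where $2t\le\rho(x)\le3t$, we have $ct\le Z\le Ct$, so $G^-\le0$. Lemma 4 with $p=\nabla I(x/t)$ gives $w\le C\exp(Ct^{1/2-\delta})\le Ce^\eta$.
* The slice $t=t_*$ is compact, so $w$ lies between two positive constants there.

Thus $\varepsilon G^-\le w\le CG^+$ on $\mathcal S\setminus D$, for small $\varepsilon$ and large $C$. By (3.2) and the maximum principle, $w\le CG^+$ in $D$.

At a point of $D$ where $\varepsilon G^->w$, we have $w\le2\varepsilon Z$. Therefore
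$$\mathcal N(\varepsilon G^--w)\le-c\varepsilon e^{-Z/2}+C\varepsilon^2Z^2e^{-Z}\le0$$
if $\varepsilon$ is small. Hence $w\ge\varepsilon G^-$ in $D$, and (3.5) follows. ∎

## 4. The amplitude on the diffusive scale

**Proposition 7.** There is a continuous $\beta:\Gamma\to(0,\infty)$ such that, for each $\kappa\in(0,1)$,
$$\frac{w(t,x)}{Z(t,x)}-\beta(\hat x)\to0\qquad(t\to\infty),$$
uniformly on $\mathcal C\cap\{\kappa\sqrt t\le Z\le\sqrt t/\kappa\}$.

*Proof.* Fix $v\in\Gamma$. All estimates below are uniform in $v$. Write
$$p=p_v,\qquad \Sigma=D^2H(p),\qquad y=x-tv,\qquad \ell=p\cdot y,$$
and let $g_s$ be the centred Gaussian density with covariance $s\Sigma$. Set
$$q(t,x)=e^{\ell-t\bar a(tv)}u(t,x).$$
By (2.1) and (2.2),
$$q_t=L_pq+Vq,\qquad V=f(x,u)-r-a(tv).$$
With $Q=tI(x/t)-\ell$, we also have
$$q=t^{-(N+2)/2}\,w\,\exp\big(-Q+t\bar a(x)-t\bar a(tv)\big). \tag{4.1}$$

**Step 1: bounds in a half-space.** We claim that for large $t$ and $\ell\ge t^\gamma/2$,
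$$q\le Ct^{-(N+2)/2}\,\ell\,e^{-|y|/\sqrt t},\qquad |V|\le Ct^{-1-\delta}\big(1+|y|/\sqrt t\big). \tag{4.2}$$

The segment from $tv$ to $x$ lies in $\{x':p\cdot x'\ge h_vt\}$, where $\rho\ge t$. Lemma 4 gives $u\le Ce^{-t^\gamma/4}$. The bound on $V$ now follows from (A1) and (A3). Similarly, (2.1) gives
$$|t\bar a(x)-t\bar a(tv)|\le Ct^{-1/2-\delta}|y|. \tag{4.3}$$

Fix a small $\varepsilon_1>0$. If $|y|\le\varepsilon_1t$, then $c|y|^2/t\le Q\le C|y|^2/t$ and $(t,x)\in\mathcal S$. By (3.5), (4.1) and (4.3),
$$q\le Ct^{-(N+2)/2}\big(\ell+e^{C|y|/\sqrt t}\big)e^{-c|y|^2/t+C|y|/\sqrt t},$$
which implies (4.2).

If $|y|\ge\varepsilon_1t$, apply Lemma 4 with exponent $p+\lambda y/|y|$, for a small fixed $\lambda>0$. This gives
$$q\le C\exp\big(-\lambda|y|+C\lambda^2t+Ct^{1/2-\delta}\big)\le Ce^{-c|y|},$$
which again implies (4.2).

Integrating (4.2), or summing it on the lattice, we get
$$\int_{t^\gamma/2\le\ell\le3t^\gamma}q\,dx\le Ct^{2\gamma-3/2},\qquad \int_{\ell\ge t^\gamma/2}\Big(1+\frac{|y|}{\sqrt t}\Big)^2q\,dx\le Ct^{-1/2}. \tag{4.4}$$

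**Step 2: nearly conserved quantities.** Fix a smooth $\chi:\mathbb R\to[0,1]$ that equals $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. Let $\tau_1\le1$, and let $\Psi(\tau,\eta')$ solve
$$\Psi_\tau+\tfrac12\operatorname{tr}(\Sigma D^2\Psi)=0\ \text{ on }[0,\tau_1]\times\mathbb R^N,\qquad\Psi=0\ \text{ on }\{p\cdot\eta'=0\},$$
with bounded spatial derivatives of orders $1$, $2$ and $3$. For $s\le\tau_1t$, define
$$\psi(s,y)=\chi\Big(\frac{p\cdot y}{s^\gamma}\Big)\sqrt t\,\Psi\Big(\frac st,\frac y{\sqrt t}\Big),\qquad \mathcal M(s)=\int\psi(s,x-sv)\,q(s,x)\,dx.$$
We claim that for large $s$,
$$|\mathcal M'(s)|\le C_\Psi s^{-1-\nu}, \tag{4.5}$$
where $C_\Psi$ depends on $\Psi$ only through those derivative bounds.

Move $L_p$ onto $\psi$, which the exponential decay in (4.2) permits. Since $v=\nabla H(p)$, we find
$$\mathcal M'=\int q\,(\psi_s+\mathcal A\psi+V\psi)\,dx,$$
where
$$\mathcal A\psi(y)=\alpha\Delta\psi+\int\big(\psi(y+y')-\psi(y)-y'\cdot\nabla\psi(y)\big)e^{p\cdot y'}J(dy').$$
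Because $\Psi$ vanishes on the hyperplane, $|\sqrt t\,\Psi(s/t,y/\sqrt t)|\le C_\Psi|\ell|$. There are three regions.

* If $\ell<s^\gamma/2$, then $\psi_s+\mathcal A\psi=0$.
* If $s^\gamma/2\le\ell\le3s^\gamma$, then $|\psi_s|+|D^2\psi|\le C_\Psi s^{-\gamma}$ within distance $R_0$. Hence $|\psi_s+\mathcal A\psi|\le C_\Psi s^{-\gamma}$.
* If $\ell>3s^\gamma$, the cutoff equals $1$ within distance $R_0$. Taylor's formula and the equation for $\Psi$ give $|\psi_s+\mathcal A\psi|\le C_\Psi/t$.

By (4.2) and (4.4),
$$|\mathcal M'|\le C_\Psi\big(s^{\gamma-3/2}+t^{-1}s^{-1/2}+s^{-1-\delta}\big),$$
which proves (4.5).

Taking $\Psi=p\cdot\eta'$ shows that
$$m_s(v)=\int\chi(\ell/s^\gamma)\,\ell\,q(s,x)\,dx$$
converges as $s\to\infty$, uniformly in $v$. Each $m_s$ is continuous on $\Gamma$ by dominated convergence. Hence the limit $m(v)$ is continuous.

**Step 3: a local limit theorem.** The total variation distance between the law of $X^p_s$ and $g_s(x-sv)\,dx$ tends to $0$ as $s\to\infty$, uniformly in $v$. We recall the standard proof in order to check uniformity.

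In case (D1) the two measures coincide. Otherwise put $J_p=e^{p\cdot y}J$. The characteristic function of $X_s^p$ is $\exp\big(s(\widehat J_p(k)-\widehat J_p(0))\big)$. Uniformly for $p$ in compact sets,
$$\operatorname{Re}\big(\widehat J_p(0)-\widehat J_p(k)\big)\ge c\min(|k|^2,1),$$
for $k\in\mathbb R^N$ in case (D2) and $k\in[-\pi,\pi]^N$ in case (D3).

In case (D2), discard the event of fewer than two jumps, whose probability is exponentially small. On $|k|\ge1$ the remaining Fourier transform is bounded by $s^2e^{-cs}|\widehat J_p|^2$, and $\widehat J_p$ is bounded in $L^2$.

In both cases, Fourier inversion and Taylor expansion at $k=0$ show that the density is $g_s(x-sv)+o(s^{-N/2})$, uniformly in $x$ and $v$. This controls the region $|x-sv|\le A\sqrt s$. Both measures give its complement mass $O(A^{-2})$, which proves the assertion.

**Step 4: pointwise asymptotics.** Let $x=tv+\sqrt t\,\eta\in\Omega$, with $(v,\eta)$ in a compact subset of $\{p_v\cdot\eta>0\}$. We claim that
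$$t^{(N+1)/2}q(t,x)=\frac{2m(v)}{p\cdot\Sigma p}\,(p\cdot\eta)\,g_1(\eta)+o(1). \tag{4.6}$$

Fix $\varepsilon\in(0,\frac12)$ and put $s_1=(1-\varepsilon)t$. Along the backward path $(t-s,x-X^p_s)$, the value of $\ell$ is
$$\sqrt t\,p\cdot\eta-p\cdot(X_s^p-sv).$$
This is a martingale with bounded jumps and variance $s\,p\cdot\Sigma p$. By Doob's inequality, it reaches $(-\infty,3t^\gamma]$ by time $\varepsilon t$ with probability at most $C\varepsilon$.

Stop the path at that hitting time or at $\varepsilon t$, whichever comes first. Up to and including the stopping time, (4.2) gives
$$q\le Ct^{-(N+1)/2},\qquad |Vq|\le Ct^{-(N+1)/2-1-\delta}.$$
Put $\tilde q=\chi(\ell/s_1^\gamma)\,q(s_1,\cdot)$, so that $0\le\tilde q\le Ct^{-(N+1)/2}$. Dynkin's formula gives
$$q(t,x)=\mathbb E\,\tilde q(x-X^p_{\varepsilon t})+t^{-(N+1)/2}\,O(\varepsilon+t^{-\delta}).$$
By Step 3, with $\eta'=(x'-s_1v)/\sqrt t$,
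$$t^{(N+1)/2}q(t,x)=\int\sqrt t\,g_\varepsilon(\eta-\eta')\,\tilde q(x')\,dx'+O(\varepsilon)+o(1). \tag{4.7}$$

Introduce the reflected point $\eta^*=\eta-2\frac{p\cdot\eta}{p\cdot\Sigma p}\Sigma p$. For $\tau\le1-\varepsilon$, set
$$\begin{aligned}\Psi(\tau,\eta')&=g_{1-\tau}(\eta-\eta')-g_{1-\tau}(\eta^*-\eta')\\&=g_{1-\tau}(\eta-\eta')\Big[1-\exp\Big(-\frac{2(p\cdot\eta)(p\cdot\eta')}{(1-\tau)\,p\cdot\Sigma p}\Big)\Big].\end{aligned}$$
This function is admissible in Step 2.

Since $p\cdot\eta^*=-p\cdot\eta\le-c$, the Gaussian $g_\varepsilon(\eta^*-\cdot)$ has mass $O(\varepsilon)$ in $\{p\cdot\eta'>0\}$. On the lattice, its Riemann sums over that half-space are $O(\varepsilon)+o(1)$. Hence the integral in (4.7) equals $\mathcal M(s_1)+O(\varepsilon)+o(1)$. By (4.5), $\mathcal M(s_1)=\mathcal M(\sqrt t)+o(1)$.

For $\tau\le\frac12$ and $p\cdot\eta'\ge0$, the second formula for $\Psi$ gives
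$$\Psi(\tau,\eta')=(p\cdot\eta')\Big[\frac{2(p\cdot\eta)g_1(\eta)}{p\cdot\Sigma p}+O(\tau+|\eta'|)\Big].$$
Using (4.4) at time $\sqrt t$, we obtain
$$\mathcal M(\sqrt t)=\frac{2(p\cdot\eta)g_1(\eta)}{p\cdot\Sigma p}\,m_{\sqrt t}(v)+O(t^{-1/4}).$$
Letting $t\to\infty$ and then $\varepsilon\to0$ proves (4.6).

**Step 5: conclusion.** Let $(t,x)$ be as in the proposition, and take $v=\hat x$. Then $tI(x/t)$ is positive and of order $\sqrt t$, and therefore so is $\rho(x)-t$. Hence Step 4 applies with $\eta=(\rho(x)-t)v/\sqrt t$. Moreover,
$$Q=\tfrac12\eta\cdot\Sigma^{-1}\eta+o(1),\qquad Z=\sqrt t\,\big(p\cdot\eta+o(1)\big).$$
By (4.1), (4.3) and (4.6), $w/Z=\beta(v)+o(1)$, where
$$\beta(v)=\frac{2m(v)}{(p\cdot\Sigma p)\,(2\pi)^{N/2}\sqrt{\det\Sigma}} .$$
This function is continuous, and the lower bound in (3.5) shows that it is positive. ∎

## 5. From the diffusive scale to the front

**Proposition 8.** There is a constant $C_*$ with the following property. If $(t_n,x_n)\in\mathcal C$, $t_n\to\infty$, $\hat x_n\to v$ and $Z(t_n,x_n)\to z>R$, then
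$$\limsup_n|w(t_n,x_n)-\beta(v)z|\le C_* .$$

*Proof.* Fix a small $\kappa>0$. The constants $c,C,C_i$ below are independent of $\kappa$ and $z$, and $n$ is taken large depending on both.

Choose $\lambda>0$ such that $|\beta(\hat x)-\beta(\hat x_n)|\le\kappa$ whenever $(t,x)\in\mathcal C$ and $|x/t-x_n/t_n|\le\lambda$. Put
$$\Lambda=\kappa\sqrt{t_n},\qquad E=w-\beta(\hat x_n)Z,$$
$$D_n=\{(t,x)\in\mathcal C:\ t_n/2<t\le t_n,\ R<Z<\Lambda,\ |x/t-x_n/t_n|<\lambda\}.$$
On $D_n$ and its collar we have $0\le Z\le2\Lambda$, so (3.5) gives $w+|E|\le C(1+Z)$. By (3.2) and (3.3), in $D_n$,
$$|\mathcal PZ|\le C\Lambda/t_n,\qquad|\mathcal PE|\le C\big(\Lambda/t_n+e^{-Z/2}\big).$$

Define
$$\Theta=\frac{t_n-t}{t_n}+\frac{|x/t-x_n/t_n|^2}{\lambda^2},$$
$$B=2\kappa Z+C_1(2-e^{-Z/2})+C_2\Lambda\Theta+C_3\frac\Lambda{t_n}Z(2\Lambda-Z).$$
All four terms of $B$ are nonnegative on $D_n$ and its collar. For large $C_1$ and $C_2$, we have $|E|\le B$ on the collar:

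* Where $Z\le R$, the second term dominates $|E|$.
* Where $t=t_n/2$ or $|x/t-x_n/t_n|\ge\lambda$, we have $\Theta\ge\frac12$, and the third term dominates.
* At the remaining points, $\Lambda\le Z\le2\Lambda$. Proposition 7 and the choice of $\lambda$ give $|E|\le2\kappa Z$.

Next we estimate $\mathcal PB$. A smooth function $\varphi$ of $x/t$ satisfies $\varphi_t+(x/t)\cdot\nabla\varphi=0$, $\nabla\varphi=O(t^{-1})$ and $D^2\varphi=O(t^{-2})$. Also
$$2\alpha\nabla Z+\int ye^{-\zeta}J(dy)=x/t+O(t^{-1/2}).$$
Hence $\mathcal P\varphi=O(t^{-3/2})$, and so $\mathcal P\Theta\ge-2/t_n$ for large $n$. By (3.4), for small $\kappa$,
$$\mathcal P(2-e^{-Z/2})\ge ce^{-Z/2},\qquad\mathcal P\big[Z(2\Lambda-Z)\big]\ge2\sigma_0-C\kappa^2\ge\sigma_0 .$$
Therefore
$$\mathcal PB\ge cC_1e^{-Z/2}+(\sigma_0C_3-2C_2-C)\Lambda/t_n\ge|\mathcal PE|,$$
once $C_1$ and $C_3$ are large.

The maximum principle gives $|E|\le B$ in $D_n$. At $(t_n,x_n)$ we have $\Theta=0$, so
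$$\limsup_n|E(t_n,x_n)|\le(2\kappa+2C_3\kappa^2)z+2C_1 .$$
Letting $\kappa\to0$ proves the proposition with $C_*=2C_1$. ∎

## 6. Proof of Theorem 1

Set $Y(t,x)=h_{\hat x}(T(x)-t)$. Suppose $Y$ stays bounded and $|x|\to\infty$. Then $t-\rho=O(\rho^{1/2-\delta})$, so $(t,x)\in\mathcal C$. Expanding in $t$ about $\rho=\rho(x)$ gives $tI(x/t)=-h_{\hat x}(t-\rho)+O(\rho^{-2\delta})$, and also $(t-\rho)\bar a(x)=O(\rho^{-2\delta})$. Consequently,
$$Z=Y+o(1)\qquad\text{when $Y$ is bounded and }|x|\to\infty. \tag{6.1}$$
By (2.1),
$$\nabla T(x)=p_{\hat x}/h_{\hat x}+o(1)\qquad(|x|\to\infty). \tag{6.2}$$

Choose $K$ so large that
$$F(x,u)=u+uf(x,u)/K,\qquad F_\infty(u)=u+uf_\infty(u)/K$$
are strictly increasing in $u\in[0,M]$. Let $\tau$ be an exponential random variable of rate $K$, independent of $X$. Duhamel's formula reads
$$u(t,x)=\mathbb E\big[F\big(x-X_\tau,u(t-\tau,x-X_\tau)\big);\ \tau<t\big]+O(e^{-Kt}). \tag{6.3}$$

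### 6.1 Far from the front

**Lemma 9.** As $|x|\to\infty$, we have $u\to0$ if $Y\to+\infty$, and $u\to1$ if $Y\to-\infty$.

*Proof.* Let $Y\to+\infty$. If $t\le\rho(x)/2$, apply Lemma 4 with $p=p_{\hat x}$. Otherwise $[t,T(x)]\times\{x\}\subset\mathcal C$. Then (3.1) and (6.1) give $Z\to+\infty$, and (3.5) gives $u\to0$.

For the second assertion, we first show that
$$u(t,x)\ge c>0\qquad\text{for large $|x|$ and all }t\ge T(x). \tag{6.4}$$
Let $p_0$ minimize $H$, let $\Sigma_0=D^2H(p_0)$, and put $\psi(x)=e^{-\lambda^2|x|^2}-e^{-A^2}$. Since $\nabla H(p_0)=0$, for $\eta=\lambda x$ with $|\eta|\le A$ we have
$$L_{p_0}\psi=\lambda^2\big(2\eta\cdot\Sigma_0\eta-\operatorname{tr}\Sigma_0\big)e^{-|\eta|^2}+O(\lambda^3).$$
Take $A$ large and then $\lambda$ small. On $A-1\le|\eta|\le A$ the right side is positive. On $|\eta|\le A-1$ it is at least $-H_0\psi/2$. By (2.2), $\varphi=e^{-p_0\cdot x}\psi$ therefore satisfies
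$$(L+r-H_0/2)\varphi\ge0\quad\text{on the ball }\{\varphi>0\}.$$

By (3.5), (6.1) and (6.2), there are $A'>0$ and $\varepsilon>0$ such that $u(T(x)-A',\cdot)\ge\varepsilon\varphi(\cdot-x)$ for all large $|x|$. If $\varepsilon$ is small and $|x|$ is large, then $f\ge r-H_0/2$ wherever $u<\varepsilon\varphi(\cdot-x)$. The maximum principle gives $u(t,\cdot)\ge\varepsilon\varphi(\cdot-x)$ at all later times. This proves (6.4).

Let $l^+$ and $l^-$ be the upper and lower limits of $u$ as $|x|\to\infty$ and $t-T(x)\to\infty$. This regime is invariant under bounded shifts of $(t,x)$. Fatou's lemma in (6.3) therefore gives
$$l^+\le F_\infty(l^+),\qquad l^-\ge F_\infty(l^-).$$
Since $l^->0$ by (6.4), assumption (A2) gives $l^+\le1\le l^-$. ∎

### 6.2 A sliding lemma

Fix $v\in\Gamma$, and let $\Pi$ be the law of $h_v\tau-p_v\cdot X_\tau$. This law is absolutely continuous and its support is unbounded above. In case (D1) this is clear. In the other cases, absolute continuity holds because $s\mapsto h_vs-p_v\cdot X_s$ is piecewise linear with slope $h_v>0$. The support is unbounded because $X$ stays at $0$ for any prescribed time with positive probability.

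Define
$$\mathcal TU(z)=\int F_\infty(U(z+s))\,\Pi(ds).$$
For every measurable $U:\mathbb R\to[0,M]$, the function $\mathcal TU$ is continuous.

**Lemma 10.** Let $U^+,U^-:\mathbb R\to[0,M]$ be upper and lower semicontinuous respectively, with $U^+\le\mathcal TU^+$ and $U^-\ge\mathcal TU^-$. Suppose that $U^\pm(-\infty)=1$, and that $U^\pm(z)\sim\beta ze^{-z}$ at $+\infty$ with the same $\beta>0$. Then $U^+\le U^-$, and $U^+(z+b)<U^-(z)$ for all $z$ and all $b>0$.

*Proof.* From $\sup U^+\le F_\infty(\sup U^+)$ we get $U^+\le1$. Since the support of $\Pi$ is unbounded above, $U^->0$ everywhere. Choose $A$ with $U^-\ge1-\varepsilon_0$ on $(-\infty,-A]$. Let
$$\mathcal B=\{b\ge0:U^+(\cdot+b)\le U^-\}.$$

*(i) If $U^+(z+b)\le U^-(z)$ for all $z\ge-A$, then $b\in\mathcal B$.* Otherwise the difference attains a positive maximum $d$ at some $z_0$. Wherever the difference is positive, both values lie in $[1-\varepsilon_0,1]$, where $F_\infty$ is $1$-Lipschitz. Hence
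$$d\le\mathcal TU^+(z_0+b)-\mathcal TU^-(z_0)\le d\,\Pi\big((-\infty,-A-z_0)\big)<d,$$
a contradiction.

*(ii) For each $b_0>0$ there is $A'$ such that $U^+(z+b)<U^-(z)$ for $z\ge A'$ and $b\ge b_0$.* Indeed, as $z\to\infty$ the ratio is $(1+o(1))(1+b/z)e^{-b}$, uniformly in $b\ge0$.

*(iii) $\mathcal B$ contains all large $b$.* This follows from (i), (ii) and $\inf_{[-A,A']}U^->0$.

*(iv) $\mathcal B$ is closed.* If $b_n\in\mathcal B$ and $b_n\to b$, then
$$U^+(z+b)\le\mathcal TU^+(z+b)=\lim_n\mathcal TU^+(z+b_n)\le\mathcal TU^-(z)\le U^-(z).$$

*(v) $\mathcal B\cap(0,\infty)$ is open.* Let $0<b\in\mathcal B$. By (ii), the inequality $U^+(z+b)\le U^-(z)$ is strict for large $z$. Applying $\mathcal T$ makes it strict for all $z$. By semicontinuity, it persists on any given compact interval for nearby $b$. Now use (ii) and (i).

Thus $\mathcal B=[0,\infty)$. Strictness was shown in (v). ∎

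### 6.3 Parts (a) and (b)

Let $U^+(v,z)$ and $U^-(v,z)$ be the upper and lower limits of $u(t,x)$ as
$$|x|\to\infty,\qquad\hat x\to v,\qquad Y(t,x)\to z .$$
Such sequences exist for every $(v,z)$, also on the lattice, because time is continuous. The functions $U^+$ and $U^-$ are jointly upper and lower semicontinuous respectively, and $U^-\le U^+$.

Along such a sequence, (6.2) gives $Y(t-s,x-y)\to z+h_vs-p_v\cdot y$ for fixed $s$ and $y$. Fatou's lemma in (6.3) gives $U^+\le\mathcal TU^+$ and $U^-\ge\mathcal TU^-$. Lemma 9 gives $U^\pm(v,-\infty)=1$. Proposition 8 and (6.1) give
$$|e^zU^\pm(v,z)-\beta(v)z|\le C_*\qquad(z>R).$$

By Lemma 10, $U^+=U^-$. The common function is jointly continuous, strictly decreasing in $z$, and fixed by $\mathcal T$. Set
$$U_v(z)=U^+\big(v,z+\log\beta(v)\big),\qquad\omega(v)=-\frac{\log\beta(v)}{h_v}.$$
Then $U_v(z)\sim ze^{-z}$.

The identity $U=\mathcal TU$ is Duhamel's formula for the bounded entire solution $U(p_v\cdot x-h_vt)$ of the homogeneous equation. This proves existence in (a), and Lemma 10 proves uniqueness.

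To prove (1.3), take any sequence $(t_n,x_n)$ with $|x_n|\to\infty$. Pass to a subsequence along which $\hat x_n$ converges and $Y(t_n,x_n)$ converges in $[-\infty,\infty]$. If the limit of $Y$ is finite, the difference in (1.3) tends to $0$ because $U^+=U^-$. If it is infinite, use Lemma 9, which also shows that the limits of $U_v$ at $\pm\infty$ are uniform in $v$.

### 6.4 Part (c)

Let $u^+(x)$ and $u^-(x)$ be the upper and lower limits of $u(t,x')$ as $t\to\infty$ and $x'\to x$. They are upper and lower semicontinuous respectively, and both tend to $1$ at infinity by Lemma 9. By (6.3),
$$u^+(x)\le\mathbb EF\big(x-X_\tau,u^+(x-X_\tau)\big),\qquad u^-(x)\ge\mathbb EF\big(x-X_\tau,u^-(x-X_\tau)\big).$$
We show that these properties alone force $u^+\le u^-$. Since $X_\tau$ is unbounded, $u^->0$ everywhere, and hence $\inf u^->0$.

If $f=f_\infty$, taking the supremum and the infimum gives $u^+\le1\le u^-$.

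Suppose instead that $f(x,\cdot)$ is nonincreasing and that $k=\sup u^+/u^->1$. The supremum is attained at some $x_0$. Since $F$ is increasing and $F/u$ is nonincreasing in $u$,
$$F(x,u^+(x))\le kF(x,u^-(x))\quad\text{for all }x.$$
The inequality is strict for large $|x|$, because the two sides tend to $1$ and $k$. Taking expectations gives $u^+(x_0)<ku^-(x_0)$, a contradiction.

Hence $u^+=u^-=:u^*$ is a stationary solution, and $u(t,\cdot)\to u^*$ locally uniformly. The same comparison, with $M$ enlarged if necessary, gives uniqueness. Combining local convergence with (1.3) and $u^*(\infty)=1$ proves (c). ∎

## 7. Proof of Theorem 2

Write $c^*=c^*(\xi)$, and let $I_\xi$ be the Legendre transform of $\mu\mapsto H(\mu\xi)$. Then $I_\xi(c^*)=0$ and $I_\xi'(c^*)=\mu^*$. Redefine
$$\rho(x)=\frac{x\cdot\xi}{c^*},\qquad Z=tI_\xi\Big(\frac{x\cdot\xi}t\Big)+\frac32\log t .$$
Define $\mathcal C$ as before, with $\theta\in(0,1)$ chosen so that $I_\xi'(\theta c^*)>0$.

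On $\mathcal C$ we have $|x|\ge ct$, so $f(x,0)=r+O(t^{-1-\delta})$. Moreover, $p=\nabla Z$ is a positive multiple of $\xi$, and
$$\operatorname{tr}\big(D^2H(p)D^2Z\big)=1/t,\qquad p\cdot\nabla H(p)-H(p)=I_\xi(x\cdot\xi/t).$$
The computation in Lemma 5 therefore applies with $N$ replaced by $1$ and $\bar a=0$.

Lemma 4 holds for $p=\mu\xi$ with $\mu\ge0$ bounded, since $u_0\le Ce^{-p\cdot x}$ for these $p$. For each $t>0$, the inequality $u(t)\ge e^{-Ct}e^{tL}u_0$ bounds $u(t,\cdot)$ below by a positive constant on every half-space $\{x\cdot\xi\le A\}$. This replaces the compactness of the initial slice in Proposition 6. The rest of that proof is unchanged, so (3.5) holds.

Redefine
$$T(x)=\rho+\frac3{2\mu^*c^*}\log\rho\ \text{ if }\rho\ge1,\qquad T(x)=1\ \text{ otherwise.}$$
This function is Lipschitz. When $T-t$ is bounded and $\rho\to\infty$, we have $Z=\mu^*c^*(T-t)+o(1)$. As in Lemma 9, $u\to0$ when $t\to\infty$ and $T(x)-t\to\infty$.

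The proof of (6.4) applies when $x\cdot\xi$ is large. When $x\cdot\xi$ is bounded above and $|x|$ is large, place the same subsolution under $u(1,\cdot)$ instead. Thus (6.4) holds, and the Fatou argument of Lemma 9 gives $u\to1$ as $|x|\to\infty$ and $t-T(x)\to\infty$.

Section 6.4 now gives $u(t,\cdot)\to u^*$ locally uniformly. Altogether, $u-u^*\to0$ uniformly as $t-T(x)\to\infty$.

Finally, $T(x)=t+O(1)$ when $x\cdot\xi=S(t)$, and $T$ has slope at least $1/c^*$ in $x\cdot\xi$ where $\rho\ge1$. The theorem follows. ∎

## 8. Proof of Proposition 3

Here $H(p)=p^2+1$, so $\rho(x)=x/2$ and $h_{\hat x}=2$ for $x>0$. Put
$$n(x)=1+a(x),\qquad T_1(x)=\int_0^x\frac{dy}{2\sqrt{n(y)}} .$$
Expanding $(1+a)^{-1/2}$, and noting that $a^3$ is integrable, we get
$$T_1=\frac x2-\frac14\int_0^xa+\frac{27}{16}\log x+O(1),\qquad T=\frac x2-\frac14\int_0^xa+\frac34\log x+O(1).$$
Hence $T_1-T=\frac{15}{16}\log x+O(1)$.

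Let $\Phi=2n(x)(T_1(x)-t)$ on $D=\{x>x_1,\ 0<t<T_1(x)\}$, with $x_1$ large. In $D$ we have $n'<0$, $|n'|T_1=O(x^{-1/2})$ and $x\ge2t$. Therefore
$$0\le\Phi_x=\sqrt n+2n'(T_1-t)\le\sqrt n,\qquad|\Phi_{xx}|\le Cx^{-3/2}\le C_1(1+t)^{-3/2}.$$
The function
$$\bar u=C_2\exp\Big(-\Phi+C_1\int_0^t(1+s)^{-3/2}ds\Big)$$
thus satisfies
$$\bar u_t-\bar u_{xx}-n\bar u=\big(n-\Phi_x^2+\Phi_{xx}+C_1(1+t)^{-3/2}\big)\bar u\ge0 .$$

On the lateral boundary of $D$, the function $\Phi$ is bounded, so $\bar u\ge M$ there for large $C_2$. Also $u_0=0$ for $x\ge x_1$. The maximum principle gives
$$u(t,x)\le Ce^{-2(T_1(x)-t)}\quad\text{in }D.$$
For $t=T(x)+\lambda\log x$ with $\lambda<15/16$, the right side tends to $0$. ∎
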